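\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\normal}{\mathsf{N}}
\newcommand{\out}{\mathsf{y}}
\newcommand{\prop}{\mathsf{a}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\cfd}{\mathsf{cfd}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\PO}{\mathsf{PO}}
\newcommand{\AO}{\mathsf{AO}}
\newcommand{\oP}{o_{\P}(1)}
\newcommand{\OP}{O_{\P}(1)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\htheta}{\widehat\theta}
\newcommand{\hzeta}{\widehat\zeta}
\newcommand{\heta}{\widehat\eta}
\newcommand{\hbeta}{\widehat\beta}
\newcommand{\hdelta}{\widehat\delta}
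\newcommand{\hd}{\widehat d}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{center}
{\bf\Large One regression at a time:\\[3pt]
A short consistency proof for debiasing with missing data}

\vspace*{0.15in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study estimation of a population mean from outcomes that are missing at random, when the number of confounders is proportional to, and possibly larger than, the sample size. In a linear-GLM model with Gaussian covariates, Celentano and Wainwright proved that their shifted-confounder augmentation estimator is consistent, even though neither nuisance model can be estimated consistently. Their proof determines the joint asymptotic law of two penalized regressions and two sample means, using a sequential form of Gordon's inequality. We give a short, self-contained proof that needs no joint law. It combines a statement about a single regression, obtained from the ordinary Gordon inequality, with the independence of a Gaussian sample mean from the centered sample. The proof covers both of their propensity estimates and all of their losses and penalties. It also removes the upper bound on $n/p$, the lower bound on the noise variance, and the Gaussianity of the noise.
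\end{abstract}

\section{Introduction}

When an outcome is recorded for only part of a sample, and the chance of recording it depends on covariates, the average of the recorded outcomes is biased for the population mean. In the standard formulation, we observe $n$ iid triples $(a_iy_i,a_i,x_i)$. The indicator $a_i\in\{0,1\}$ says whether the outcome $y_i$ was recorded, and it is independent of $y_i$ given the covariates $x_i\in\R^p$. The target is $\mu_\out:=\E[y]$. The classical guarantees for outcome regression, inverse probability weighting, and their augmented combination all require a consistent estimate of $\E[y\mid x]$ or of $\P(a=1\mid x)$.

\subsection{The inconsistency regime}

Celentano and Wainwright~\cite{CW} showed that $\mu_\out$ can be estimated in a setting where no such estimate exists, which they call the \emph{inconsistency regime}. The purpose of this paper is to give a simple proof of their theorem.

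\subsubsection{A linear-GLM missing data model}

The covariates are $x\sim\normal(\mu_\sx,\Sigma)$, with $\mu_\sx$ unknown and $\Sigma\succ0$ known, and
\begin{equation}\label{eq:model}
y=\theta_{\out,0}+\ip{x}{\theta_\out}+\varepsilon,
\qquad
\P(a=1\mid x)=\pi(\eta_\prop),
\qquad
\eta_\prop:=\theta_{\prop,0}+\ip{x}{\theta_\prop}.
\end{equation}
Here $\pi$ is a link function, and the noise $\varepsilon$ is independent of $(x,a)$. The dimension $p$ may be any constant multiple of $n$, and no sparsity is assumed. The method of the paper~\cite{CW}, called \emph{empirical shifted-confounder augmentation} (SCA), debiases a penalized outcome regression with the help of a debiased propensity estimate. It then averages the fitted values over the same sample. Theorem~1 of that paper asserts that the result is consistent for $\mu_\out$.

\subsubsection{One regression at a time suffices}

The SCA estimate combines two regressions and two sample means, all computed from the same data. The original proof handles this dependence by characterizing the four objects jointly~\cite[Appendices B--L]{CW}. It runs an induction over six saddle point problems, using a sequential Gordon inequality and a calculus of singular Cholesky factors. It also requires existence, uniqueness and non-degeneracy for a system of eighteen equations, which it obtains from a saddle point problem on a Hilbert space. Our proof rests on three observations.

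First, the debiased slope is a linear combination of vectors, each of which comes from one fit. Its error in a deterministic direction is therefore a sum of terms that can be studied separately.

Second, the estimate evaluates this slope in only one random direction, the sample mean of the covariates. Both regressions have a free intercept, so their slopes depend only on the centered covariates. Apart from one coordinate, the sample mean is exactly independent of these.

Third, for a single regression, any solution of the fixed point equations is an approximate saddle point of Gordon's auxiliary objective, by two applications of the Cauchy--Schwarz inequality. This step divides by nothing, so neither non-degeneracy nor uniqueness is needed. Existence follows from Brouwer's theorem in three dimensions.

\subsection{Related literature}

When least squares is feasible, the classical estimators were analyzed under proportional asymptotics in the papers~\cite{Yad,JMSS}. Chen et al.~\cite{CLM} later constructed $\sqrt n$-consistent moment estimators for missing data means and related functionals, allowing $p>n$. Those estimators avoid fitting the nuisance models, and their analysis does not concern SCA. The sequential Gordon inequality is due to Celentano and Montanari~\cite{CM}, and the approach was developed further in the paper~\cite{CCPV}. We know of no proof of the consistency of SCA other than the original one.

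Exact asymptotics for one convex regression is well studied; for instance, see the papers~\cite{TAH,MM,CMW,Lou} and references therein. Our Theorem~\ref{thm:single} is a result of this familiar type, and we prove it in full in the form that we need. Other routes use Stein's formula, with different degrees-of-freedom adjustments~\cite{BZ,Bel}, or an interpolation argument, for losses of bounded slope~\cite{ZLTL}.

Several devices in our proof are borrowed. Applying Gordon's inequality~\cite{Gor} to both the primal and the dual problem is due to Stojnic~\cite{Sto} and Thrampoulidis et al.~\cite{TOH}. Building an approximate saddle point from a fixed point, and then using curvature around it, follows the papers~\cite{MM,CW}. Perturbing an objective by a test function is standard (e.g.,~\cite{MS}). So is the combination of Brouwer's theorem with an a priori bound, which we use in place of the Hilbert space arguments of the papers~\cite{CMW,CW,BK}.

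\subsection{Outline of paper}

Section~\ref{sec:estimator} recalls the estimator, and Section~\ref{sec:theory} states the consistency guarantee (Theorem~\ref{thm:main}). In Section~\ref{sec:proofs}, we state the result for a single regression (Theorem~\ref{thm:single}) and deduce Theorem~\ref{thm:main} from it. Section~\ref{sec:discussion} contains a brief discussion. The three appendices prove Theorem~\ref{thm:single}.

Apart from Gordon's inequality, which is stated in Appendix~\ref{app:gordon}, we use only textbook facts. These are Brouwer's theorem, Gaussian integration by parts, the Gaussian Poincar\'e inequality $\Var f(g)\le\E\|\nabla f(g)\|^2$, and the high-probability bound $\|Z\|_{\mathrm{op}}\le2\sqrt n+\sqrt p$ for a standard Gaussian matrix $Z\in\R^{n\times p}$.

\subsection{Notation}

Limits are taken as $n\to\infty$, and all parameters of the model may vary with $n$. The letters $c,C$ denote positive constants that depend only on the constants in our assumptions, and that may change from line to line. ``With high probability'' means with probability tending to one. For random vectors in $\R^p$, we write
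\[
\omega\simeq\omega'
\quad\text{if}\quad
\|\omega-\omega'\|=\OP
\ \text{ and }\
\ip{e}{\omega-\omega'}=\oP
\ \text{ for every bounded deterministic sequence } e.
\]
Such relations can be added, and they can be multiplied by $\OP$ scalars, whatever the dependence among the quantities involved.

\section{The debiased estimator}\label{sec:estimator}

In this section, we recall the construction from Section~2 of the paper~\cite{CW}. We work in whitened coordinates, replacing $x_i$ by $\Sigma^{-1/2}x_i$, each slope $\theta$ by $\Sigma^{1/2}\theta$, and each penalty $\Omega$ by $\Omega(\Sigma^{-1/2}\,\cdot\,)$. As in that paper~\cite[Appendix B.4]{CW}, there is then no loss of generality in taking $\Sigma=I_p$.

\subsection{Regularized estimators}

Given convex penalties $\Omega_\out,\Omega_\prop$ and a convex loss $\ell_\prop$, the base estimates are
\begin{subequations}\label{eq:fits}
\begin{align}
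(\htheta_{\out,0},\htheta_\out)&:=\argmin_{v_0,v}\Big\{\frac1{2n}\sum_{i=1}^na_i\big(y_i-v_0-\ip{x_i}{v}\big)^2+\Omega_\out(v)\Big\},\label{eq:out-fit}\\
(\htheta_{\prop,0},\htheta_\prop)&:=\argmin_{v_0,v}\Big\{\frac1n\sum_{i=1}^n\ell_\prop\big(v_0+\ip{x_i}{v};a_i\big)+\Omega_\prop(v)\Big\}.\label{eq:prop-fit}
\end{align}
\end{subequations}
We write $\heta_{\out,i}$ and $\heta_{\prop,i}$ for the fitted linear predictors. Throughout, we work on the high-probability event that some outcome is observed.

\subsection{Degrees of freedom adjustments}

For either fit, let $D_i$ be the second derivative of the $i$th loss at its fitted value. Thus $D_i=a_i$ for the outcome fit, and $D_i=\ell_\prop''(\heta_{\prop,i};a_i)$ for the propensity fit. The adjustments are the unique positive solution (see Appendix~\ref{app:dof}) of
\begin{equation}\label{eq:dof}
\hzeta=\frac1n\sum_{i=1}^n\frac{D_i}{1+\widehat\gamma D_i},
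\qquad\text{and}\qquad
\widehat\gamma=\frac1n\Tr\Big[\big(\hzeta I_p+\nabla^2\Omega(\htheta)\big)^{-1}\Big].
\end{equation}
They define the correction vectors
\begin{equation}\label{eq:r}
\begin{aligned}
r_\out&:=\frac{1}{n\hzeta_\out}\sum_{i=1}^na_i(y_i-\heta_{\out,i})\,x_i=\frac{\nabla\Omega_\out(\htheta_\out)}{\hzeta_\out},\\
r_\prop&:=-\frac{1}{n\hzeta_\prop}\sum_{i=1}^n\ell_\prop'(\heta_{\prop,i};a_i)\,x_i=\frac{\nabla\Omega_\prop(\htheta_\prop)}{\hzeta_\prop},
\end{aligned}
\end{equation}
where the second expressions follow from the first-order conditions of the problems~\eqref{eq:fits}.

\subsection{Empirical shifted-confounder augmentation}

Define the population quantities
\[
\alpha_1:=\frac{\E[\pi'(\eta_\prop)]}{\E[\pi(\eta_\prop)]},\quad
\alpha_2:=\frac{\E[\pi''(\eta_\prop)]}{\E[\pi(\eta_\prop)]},\quad
\mu_\cfd:=\mu_\sx+\alpha_1\theta_\prop,\quad
\mathsf c_\Sigma:=\frac{\alpha_2-\alpha_1^2}{1+(\alpha_2-\alpha_1^2)\|\theta_\prop\|^2},
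\]
and the three scalar debiasing adjustments
\begin{equation}\label{eq:adj}
d_{01}:=\ip{\mu_\cfd}{r_\out},\qquad
d_1:=\mathsf c_\Sigma\ip{\theta_\prop}{r_\out},\qquad
d_{02}:=-d_1\ip{\mu_\cfd}{\theta_\prop}.
\end{equation}
Let $\bar x$ be the mean of all the covariates, and let $\bar x_1$ be their mean over $\{i:a_i=1\}$. The debiased propensity estimate is $\htheta_\prop^\de:=\widetilde\theta_\prop/\hbeta$, where $\hbeta$ estimates a deterministic factor $\beta$. There are two options.
\begin{description}
\item[Moment method:] $\widetilde\theta_\prop:=\bar x_1-\bar x$, and $\beta:=\alpha_1$.
\item[M-estimation:] $\widetilde\theta_\prop:=\htheta_\prop+r_\prop$, and $\beta$ is the shrinkage factor given by the fixed point equations of the paper~\cite{CW}. We recall it in equation~\eqref{eq:beta} below.
\end{description}
Given estimates $\hd_{01},\hd_{02},\hd_1$ of the adjustments~\eqref{eq:adj}, the empirical SCA estimates are
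\begin{equation}\label{eq:sca}
\htheta_{\out,0}^\de:=\htheta_{\out,0}-\hd_{01}-\hd_{02},\qquad
\htheta_\out^\de:=\htheta_\out+r_\out-\hd_1\,\htheta_\prop^\de,\qquad
\widehat\mu_\out^\de:=\htheta_{\out,0}^\de+\ip{\bar x}{\htheta_\out^\de}.
\end{equation}

\begin{remark}
Section~2 of the paper~\cite{CW} prints a factor $1/(2n)$ in the fit~\eqref{eq:prop-fit}, and the opposite sign for $r_\prop$. In both places we follow the version that its proofs analyze~\cite[Section 6.1.1 and Appendix D.2]{CW}. Likewise, we read its formulas for general $\Sigma$ as those obtained by undoing the whitening.
\end{remark}

\section{Theoretical guarantees}\label{sec:theory}

We first state our assumptions, and then the consistency result.

\subsection{Assumptions}

\noindent\textbf{Assumption A}
\begin{enumerate}[(a),itemsep=1pt]
\item The dimension satisfies $p\le Cn$.
\item The noise satisfies $\E[\varepsilon]=0$ and $\E[\varepsilon^4]\le C$.
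\item The link $\pi:\R\to(0,1)$ is twice differentiable, with $0\le\pi'\le C$ and $|\pi''|\le C$. Moreover, $\E[\pi(\eta_\prop)]\ge c$ and $\E[\pi'(\eta_\prop)]\ge c$.
\item The norms $\|\mu_\sx\|$, $\|\theta_\out\|$ and $\|\theta_\prop\|$ are at most $C$.
\item Each penalty $\Omega$ is twice differentiable, has a minimizer of norm at most $C$, and satisfies
\[
cI_p\preceq\nabla^2\Omega(v)\preceq CI_p,
\qquad
\|\nabla^2\Omega(v)-\nabla^2\Omega(v')\|_{\mathrm F}\le C\sqrt n\,\|v-v'\|.
\]
\item For $j\in\{0,1\}$, the loss $\ell_\prop(\,\cdot\,;j)$ is non-negative and three times differentiable, with $c\le\ell_\prop''\le C$, $|\ell_\prop'''|\le C$ and $\ell_\prop(0;j)\le C$. Moreover, $\ell_\prop'(\eta;0)-\ell_\prop'(\eta;1)\ge c$ for all $\eta$.
\end{enumerate}

These conditions are weaker than Assumption~A1 of the paper~\cite{CW}. We do not bound $n/p$ from above or the noise variance from below; its authors expected both restrictions to be unnecessary. Nor do we require Gaussian noise or any tail condition on $\pi$.

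The condition $\E[\pi'(\eta_\prop)]\ge c$ needs a comment. As printed, Assumption~A1 asks only that $\pi$ be strictly increasing. However, it is invoked as a lower bound for $\pi'$ on compact intervals~\cite[Appendices M and N]{CW}, and in that form it implies our condition. Some such bound is necessary, because the estimator divides by $\hbeta$. For instance, if $\theta_\prop=0$ and $\pi'(\theta_{\prop,0})=0$, then $\beta=d_1=0$, and consistency of $\hbeta$ and $\hd_1$ places no restriction on the coefficient $\hd_1/\hbeta$.

\subsection{Consistency under proportional asymptotics}

The following result contains Theorem~1 of Celentano and Wainwright~\cite{CW}.

\begin{theorem}\label{thm:main}
Under Assumption A, consider the estimates~\eqref{eq:sca} with either the moment method or M-estimation. If $\hbeta-\beta=\oP$ and $\hd_k-d_k=\oP$ for $k\in\{01,02,1\}$, then
\[
\widehat\mu_\out^\de-\mu_\out\to0\quad\text{in probability as }n\to\infty.
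\]
\end{theorem}

The four scalar estimates may depend on the data in any way. The proof also covers the oracle estimator of the paper~\cite{CW}, which is the case $\hd_k=d_k$, $\widetilde\theta_\prop=\theta_\prop$ and $\hbeta=\beta=1$. Since the sequence of models is arbitrary, the convergence is uniform over any class that satisfies Assumption~A and on which the scalar estimates are uniformly consistent.

\section{Proofs}\label{sec:proofs}

We state a result about one regression in Section~\ref{sec:single}. In Section~\ref{sec:deduction}, we apply it separately to the two fits.

\subsection{Exact asymptotics for a single regression}\label{sec:single}

\subsubsection{The random-design model}

Fix a unit vector $u\in\R^p$, and let $P:=I_p-uu^\top$. Let $(z_i,\ell_i)$ be iid copies of $(z,\ell)$, where $z\sim\normal(0,I_p)$ and $\ell:\R\to[0,\infty)$ is a random function. Write $t:=\ip uz$ and $t_i:=\ip u{z_i}$. We study the fit
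\begin{equation}\label{eq:generic}
(\widehat b,\htheta):=\argmin_{b,v}\Big\{\frac1n\sum_{i=1}^n\ell_i\big(b+\ip{z_i}{v}\big)+\Omega(v)\Big\}.
\end{equation}
Its fitted values are $\heta_i$, and $\hzeta$ is defined by equation~\eqref{eq:dof} with $D_i:=\ell_i''(\heta_i)$.

\medskip
\noindent\textbf{Assumption B.} Conditions A(a) and A(e) hold, and $(t,\ell)$ is independent of $Pz$. We have $|\ell'''|\le C$ and $\E[\ell(0)^2]\le C$. With probability at least $c$, the loss is \emph{active}, meaning that $c\le\ell''\le C$ everywhere. Otherwise $\ell\equiv0$.

\subsubsection{The fixed-design model}

Let $h\sim\normal(0,1)$ and $g\sim\normal(0,I_p)$ be independent of each other and of $(t,\ell)$. Given parameters $m,\kappa,\lambda\in\R$ and $\rho,\gamma,\tau,\zeta\ge0$, set $\xi:=m+\kappa t+\rho h$. Define the scalars $\eta^f,\psi^f$ and the vector $\theta^f$ by
\begin{equation}\label{eq:fixed-design}
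\eta^f+\gamma\psi^f=\xi,\qquad
\psi^f=\ell'(\eta^f),\qquad
\zeta\theta^f+\nabla\Omega(\theta^f)=\lambda u+\frac{\tau g}{\sqrt n}.
\end{equation}
These equations have unique solutions by convexity. Implicit differentiation gives
\begin{equation}\label{eq:derivs}
\frac{\partial\psi^f}{\partial\xi}=\frac{\ell''(\eta^f)}{1+\gamma\ell''(\eta^f)},
\qquad\text{and}\qquad
\frac{\partial\theta^f}{\partial g}=\frac{\tau}{\sqrt n}\big(\zeta I_p+\nabla^2\Omega(\theta^f)\big)^{-1}.
\end{equation}

\subsubsection{The fixed point equations}

The parameters are required to satisfy
\begin{subequations}\label{eq:fp}
\begin{gather}
\E[\psi^f]=0,\qquad
\tau^2=\E[(\psi^f)^2],\qquad
\zeta=\E\Big[\frac{\ell''(\eta^f)}{1+\gamma\ell''(\eta^f)}\Big],\qquad
\lambda=\zeta\kappa-\E[t\psi^f],\label{eq:fp-row}\\
\kappa=\E\ip u{\theta^f},\qquad
\kappa^2+\rho^2=\E\|\theta^f\|^2,\qquad
\gamma=\frac1n\E\Tr\Big[\big(\zeta I_p+\nabla^2\Omega(\theta^f)\big)^{-1}\Big].\label{eq:fp-col}
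\end{gather}
\end{subequations}

\begin{lemma}\label{lem:fp}
Under Assumption B, equations~\eqref{eq:fp} have a solution. At every solution, all seven parameters are at most $C$ in absolute value, and $\zeta\ge c$.
\end{lemma}

\noindent See Appendix~\ref{app:fp} for the proof. From now on, we fix an arbitrary solution for each $n$.

\subsubsection{Characterization}

\begin{theorem}\label{thm:single}
Under Assumption B, we have $\|\htheta\|=\OP$, $\hzeta=\zeta+\oP$, and
\[
\ip u\htheta=\kappa+\oP,
\qquad\qquad
\htheta+\frac{\nabla\Omega(\htheta)}{\hzeta}\simeq\frac\lambda\zeta\,u .
\]
\end{theorem}

\noindent We prove Theorem~\ref{thm:single} in Appendices~\ref{app:gordon} and~\ref{app:dof}.

\subsection{Consistency from exact asymptotics}\label{sec:deduction}

Return to the model~\eqref{eq:model}. Set $z_i:=x_i-\mu_\sx$ and $u:=\theta_\prop/\|\theta_\prop\|$, taking any unit vector if $\theta_\prop=0$. Then $\eta_\prop=\E[\eta_\prop]+\|\theta_\prop\|t$, so that $(t,a,\varepsilon)$ is independent of $Pz$. Gaussian integration by parts gives
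\begin{equation}\label{eq:cond-moments}
\E[t\mid a=1]=\alpha_1\|\theta_\prop\|,
\qquad\text{and}\qquad
V:=\Var(t\mid a=1)=1+(\alpha_2-\alpha_1^2)\|\theta_\prop\|^2.
\end{equation}
The density of $t$ given $a=1$ is at most $1/\E[\pi(\eta_\prop)]\le C$. Hence $V\ge c$, and
\begin{equation}\label{eq:cSigma}
|\mathsf c_\Sigma|\le C,\qquad \mathsf c_\Sigma\|\theta_\prop\|^2=1-1/V.
\end{equation}

\subsubsection{The sample means}

The next lemma is all that we need to know about the dependence between different estimates.

\begin{lemma}\label{lem:means}
Let $(S,\bar x_S,\mu_S)$ be either $(\{1,\dots,n\},\bar x,\mu_\sx)$ or $(\{i:a_i=1\},\bar x_1,\mu_\cfd)$. Suppose that $\omega$ is a function of $(t_i,a_i,\varepsilon_i)_{i\le n}$ and $(x_i-\bar x_S)_{i\in S}$, and that $\|\omega\|=\OP$. Then $\ip{\bar x_S-\mu_S}{\omega}=\oP$. Moreover, $\bar x_S\simeq\mu_S$.
\end{lemma}

\begin{proof}
By Chebyshev's inequality and equation~\eqref{eq:cond-moments}, we have $|S|\ge cn$ with high probability, and $\ip u{\bar x_S-\mu_S}=\oP$. Given $(t_i,a_i,\varepsilon_i)_{i\le n}$, the vectors $Pz_i$ are iid $\normal(0,P)$. Their mean over $S$, which equals $P(\bar x_S-\mu_S)$, is therefore $\normal(0,P/|S|)$ and independent of the deviations from that mean. Given also these deviations, its inner product with $\omega$ is centered Gaussian with variance at most $\|\omega\|^2/|S|=\oP$. The last claim follows by taking $\omega$ deterministic and using $p\le Cn$.
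\end{proof}

Translating all the covariates in a fit by a common vector changes only its intercept. Consequently, $\htheta_\out$ is a function of the variables in Lemma~\ref{lem:means} for both choices of $S$. The same is true of $\htheta_\prop$ and $\bar x_1-\bar x$ when $S=\{1,\dots,n\}$.

\subsubsection{The outcome fit}

\begin{lemma}\label{lem:outcome}
Let $\hdelta:=\htheta_\out-\theta_\out$. Then $\|\hdelta\|$, $\|r_\out\|$, $1/\hzeta_\out$ and $d_1$ are $\OP$, and $\hdelta+r_\out-d_1\theta_\prop\simeq0$.
\end{lemma}

\begin{proof}
The vector $\hdelta$ is the slope of the fit~\eqref{eq:generic} with $\ell(\eta)=a(\eta-\varepsilon)^2/2$ and $\Omega=\Omega_\out(\theta_\out+\cdot\,)$. Assumption~B holds, so the bounds follow from Theorem~\ref{thm:single} and equations~\eqref{eq:r} and~\eqref{eq:cSigma}. For this loss,
\[
\psi^f=\frac{a\,(m+\kappa t+\rho h-\varepsilon)}{1+\gamma},
\qquad\text{and}\qquad
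\zeta=\frac{\E[a]}{1+\gamma}.
\]
The equation $\E[\psi^f]=0$ gives $m=-\kappa\,\E[t\mid a=1]$. It follows that $\E[t\psi^f]=\zeta\kappa V$, and so $\lambda/\zeta=\kappa(1-V)$. Theorem~\ref{thm:single} now yields
\[
\hdelta+r_\out\simeq\kappa(1-V)u,
\qquad\text{and}\qquad
\ip u\hdelta=\kappa+\oP.
\]
Hence $\ip u{r_\out}=-\kappa V+\oP$. By equation~\eqref{eq:cSigma}, we obtain $d_1\theta_\prop=(1-1/V)\ip u{r_\out}u\simeq\kappa(1-V)u$, and the claim follows by subtraction.
\end{proof}

\subsubsection{The propensity fit}

The propensity fit is the case $\ell=\ell_\prop(\,\cdot\,;a)$ and $\Omega=\Omega_\prop$ of the fit~\eqref{eq:generic}, and Assumption~B again holds. For $j\in\{0,1\}$, let $\psi^{f,j}$ be the value of $\psi^f$ when the label $a$ is set to $j$. The shrinkage factor is
\begin{equation}\label{eq:beta}
\beta:=\frac1\zeta\,\E\big[\pi'(\eta_\prop)\,(\psi^{f,0}-\psi^{f,1})\big].
\end{equation}
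We have $\E[\psi^f\mid t,h]=\pi(\eta_\prop)\psi^{f,1}+(1-\pi(\eta_\prop))\psi^{f,0}$. Integration by parts in $t$, together with equation~\eqref{eq:derivs}, gives $\E[t\psi^f]=\zeta\kappa-\zeta\beta\|\theta_\prop\|$. Thus the last equation in display~\eqref{eq:fp-row} is equivalent to
\begin{equation}\label{eq:lambda-beta}
\lambda u=\zeta\beta\,\theta_\prop.
\end{equation}
With this substitution, $\theta^f$ minimizes $\frac\zeta2\|\beta\theta_\prop+\frac{\tau}{\zeta\sqrt n}g-v\|^2+\Omega_\prop(v)$, and the system~\eqref{eq:fp} is the propensity part of the fixed point equations in the paper~\cite[Sections 6.1.2--6.1.3]{CW}. There, $\xi$ is the leave-one-out linear predictor, and $(\zeta,\gamma,m,\tau^2/\zeta^2)$ are denoted by $(\zeta^\theta,\zeta^\eta,\widehat\mu^f,S_{33})$. In particular, equation~\eqref{eq:beta} defines the same shrinkage factor as in that paper.

\begin{lemma}\label{lem:propensity}
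For both the moment method and M-estimation, we have $\widetilde\theta_\prop\simeq\beta\theta_\prop$ and $\beta\ge c$.
\end{lemma}

\begin{proof}
For the moment method, Lemma~\ref{lem:means} gives $\bar x_1-\bar x\simeq\alpha_1\theta_\prop$, and $\alpha_1\ge c$ by Assumption~A(c). For M-estimation, the first claim follows from Theorem~\ref{thm:single} and equation~\eqref{eq:lambda-beta}. For the second, subtract the equations $\psi^{f,j}=\ell_\prop'(\xi-\gamma\psi^{f,j};j)$ for $j=0,1$. By the mean value theorem, there is some $D\in[c,C]$ such that
\[
(1+\gamma D)(\psi^{f,0}-\psi^{f,1})=\ell_\prop'(\xi-\gamma\psi^{f,0};0)-\ell_\prop'(\xi-\gamma\psi^{f,0};1)\ge c.
\]
Since $\gamma,\zeta\le C$, we conclude that $\beta\ge c\,\E[\pi'(\eta_\prop)]$, which is bounded below.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

We show that each term vanishes in the decomposition
\[
\widehat\mu_\out^\de-\mu_\out
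=\ip{\mu_\sx}{\htheta_\out^\de-\theta_\out}
+\big(\htheta_{\out,0}^\de-\theta_{\out,0}\big)
+\ip{\bar x-\mu_\sx}{\htheta_\out^\de}.
\]

\paragraph{The slope.} Lemma~\ref{lem:propensity} and the consistency of $\hbeta$ give $1/\hbeta=\OP$ and $\htheta_\prop^\de\simeq\theta_\prop$. By Lemma~\ref{lem:outcome} and the consistency of $\hd_1$, we get $\htheta_\out^\de-\theta_\out\simeq\hdelta+r_\out-d_1\theta_\prop\simeq0$. The first term is therefore $\oP$.

\paragraph{The intercept.} Let $\bar\varepsilon_1=\oP$ be the mean of the noise over the observed units. The first-order condition for the intercept in the fit~\eqref{eq:out-fit}, followed by Lemma~\ref{lem:means}, gives
\[
\htheta_{\out,0}-\theta_{\out,0}=\bar\varepsilon_1-\ip{\bar x_1}{\hdelta}=-\ip{\mu_\cfd}{\hdelta}+\oP.
\]
Since $d_{01}+d_{02}=\ip{\mu_\cfd}{r_\out-d_1\theta_\prop}$, the second term equals $-\ip{\mu_\cfd}{\hdelta+r_\out-d_1\theta_\prop}+\oP$. This is $\oP$ by Lemma~\ref{lem:outcome}.

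\paragraph{The sample mean.} The vector $\htheta_\out^\de$ is a linear combination, with $\OP$ coefficients, of
\[
\htheta_\out,\qquad\nabla\Omega_\out(\htheta_\out),\qquad\bar x_1-\bar x,\qquad\htheta_\prop,\qquad\nabla\Omega_\prop(\htheta_\prop).
\]
Lemma~\ref{lem:means} with $S=\{1,\dots,n\}$ applies to each of these vectors, so the third term is $\oP$. \qed

\section{Discussion}\label{sec:discussion}

We have shown that the consistency of SCA follows from marginal statements about its ingredients. The role of the confounder shift is visible in Lemma~\ref{lem:outcome}. Missingness multiplies the covariate variance by $V$ in the single direction $u$. The usual correction $r_\out$ is then off by the factor $V$ in that direction, and the term $d_1\theta_\prop$ removes this factor.

The joint characterization in the paper~\cite{CW} has other uses. It supports that paper's coordinate-averaged normality result, its exponential tail bounds, and its analysis of particular estimates of $\beta$ and of the adjustments~\eqref{eq:adj}. These results are separate from the consistency theorem, and we have not reproved them. Our argument also does not address whether SCA converges at the rate $n^{-1/2}$.

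\appendix

\section{Analysis of fixed point parameters}\label{app:fp}

Throughout the appendices, Assumption~B is in force, and we normalize $\Omega(0)=0$. We use the elementary bounds
\begin{equation}\label{eq:elementary}
\begin{gathered}
\ell'(\eta)^2\le C\ell(\eta),\qquad
\ell(\eta)\le C\big(\ell(0)+\eta^2\big),\qquad
\eta^2\le C\big(\ell(\eta)+\ell(0)\big)\ \text{ if $\ell$ is active},\\
\ip v{\nabla\Omega(v)}\ge\Omega(v)\ge c\|v\|^2-C .
\end{gathered}
\end{equation}
The first two hold because $\ell$ is non-negative and smooth. The third follows from $\ell(\eta/2)\ge0$ and strong convexity. The second line follows from strong convexity and $\|\nabla\Omega(0)\|\le C$.

\begin{proof}[Proof of Lemma~\ref{lem:fp}]
The proof has three steps.

\paragraph{Step 1: Reduction to three parameters.} By Assumptions A(a) and A(e), the right-hand side of the equation for $\gamma$ never exceeds some constant $\Gamma$. We may therefore restrict to $\gamma\in[0,\Gamma]$. Since $\eta\mapsto\eta+\gamma\ell'(\eta)$ has slope at least one, we have
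\begin{equation}\label{eq:growth}
|\eta^f|+|\psi^f|\le C\big(|\xi|+|\ell'(0)|\big).
\end{equation}
By equation~\eqref{eq:derivs}, the derivative of $\E[\psi^f]$ in $m$ lies in $[c,C]$. Hence equations~\eqref{eq:fp-row} determine $(m,\tau,\zeta,\lambda)$ as continuous functions of $(\kappa,\rho,\gamma)$, and
\begin{equation}\label{eq:row-bounds}
c\le\zeta\le C,\qquad |m|+\tau+|\lambda|\le C(1+|\kappa|+\rho).
\end{equation}
These parameters define $\theta^f$. Let $(\kappa',\rho',\gamma')$ be the values that equations~\eqref{eq:fp-col} then assign to $(\kappa,\rho,\gamma)$. By dominated convergence, they depend continuously on $(\kappa,\rho,\gamma)$. Solutions of the system~\eqref{eq:fp} are exactly the fixed points of this map.

\paragraph{Step 2: An a priori bound.} Suppose that $\gamma=\gamma'$ and $(\kappa,\rho)=s(\kappa',\rho')$ for some $s\in(0,1]$. Write $Q:=\E\|\theta^f\|^2$, so that $\kappa^2+\rho^2=s^2Q$. Integration by parts and equation~\eqref{eq:derivs} give
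\begin{equation}\label{eq:ibp}
\E[h\psi^f]=\zeta\rho,
\qquad\text{and}\qquad
\E\ip g{\theta^f}/\sqrt n=\gamma\tau.
\end{equation}
The definitions~\eqref{eq:fixed-design} and equations~\eqref{eq:fp-row} then imply that
\[
\E[\psi^f\eta^f]=\zeta s^2Q-s\lambda\kappa'-\gamma\tau^2,
\qquad\text{and}\qquad
\E\ip{\theta^f}{\nabla\Omega(\theta^f)}=\lambda\kappa'+\gamma\tau^2-\zeta Q.
\]
Consequently,
\[
\E[\psi^f\eta^f]+s\,\E\ip{\theta^f}{\nabla\Omega(\theta^f)}=-(1-s)(\gamma\tau^2+s\zeta Q)\le0.
\]
By convexity, $\psi^f\eta^f\ge\ell(\eta^f)-\ell(0)\ge-\ell(0)$. Together with the bounds~\eqref{eq:elementary}, this gives $sQ\le C_0$ for a constant $C_0$ that does not depend on $s$. Hence $\kappa^2+\rho^2\le C_0$. Taking $s=1$ and using equation~\eqref{eq:row-bounds} proves the bounds in the lemma.

\paragraph{Step 3: Existence.} Compose the map of Step~1 with the radial projection of $(\kappa',\rho')$ onto the disk of radius $\sqrt{C_0+1}$. The result is a continuous map from the compact convex set $\{\kappa^2+\rho^2\le C_0+1,\ \rho\ge0\}\times[0,\Gamma]$ to itself. By Brouwer's theorem it has a fixed point, and Step~2 shows that $\kappa^2+\rho^2\le C_0$ there. The projection therefore acts as the identity at this point, which solves the system~\eqref{eq:fp}.
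\end{proof}

\section{The Gaussian comparison}\label{app:gordon}

This appendix is devoted to the following result.

\begin{lemma}\label{lem:comparison}
We have $\|\htheta\|=\OP$. For every deterministic $C$-Lipschitz function $\phi:\R^p\to\R$,
\[
\phi(\htheta)=\E[\phi(\theta^f)]+\oP,
\qquad\text{and}\qquad
\frac1n\sum_{i=1}^n\frac{D_i}{1+\gamma D_i}=\zeta+\oP.
\]
\end{lemma}

We use Gordon's inequality~\cite{Gor} in the following form~\cite[Theorem 3]{TOH}. Let $G\in\R^{n\times N}$, $g\in\R^N$ and $h\in\R^n$ have independent standard normal entries. Let $f$ be continuous on a product $\mathcal X\times\mathcal W\subset\R^N\times\R^n$ of compact sets. Then for every $s\in\R$,
\begin{multline}\label{eq:gordon}
\P\Big(\min_{x\in\mathcal X}\max_{w\in\mathcal W}\big\{\ip w{Gx}+f(x,w)\big\}<s\Big)\\
\le2\,\P\Big(\min_{x\in\mathcal X}\max_{w\in\mathcal W}\big\{\|x\|\ip hw-\|w\|\ip gx+f(x,w)\big\}\le s\Big).
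\end{multline}
No convexity is required. Negating the objectives and exchanging the roles of $x$ and $w$ gives the same comparison for the upper tails of the two max-min values. In both comparisons, $f$ may depend on further variables that range, together with $x$, over a compact set. To see this, multiply those variables by $\delta$, append them to $x$, and let $\delta\downarrow0$.

\subsection{Min-max formulation}

For an active loss, the convex conjugate $\ell^*$ is finite, and $(\ell^*)''(\ell'(\eta))=1/\ell''(\eta)$. Hence $(\ell^*)''$ takes values in $[c,C]$ and is $C$-Lipschitz. Let $W\subset\R^n$ be the subspace of vectors supported on the active indices, and let $Z$ be the matrix with rows $z_i$. For $w\in W$, define
\[
L^*(w):=\frac1n\sum_{i\text{ active}}\ell_i^*(\sqrt n\,w_i),
\qquad
\PO(b,v;w):=\frac{\ip w{b\mathbf 1+Zv}}{\sqrt n}-L^*(w)+\Omega(v).
\]
The function $L^*$ is $c$-strongly convex. Let $F$ be the minimum value in problem~\eqref{eq:generic}, and set $\widehat w_i:=\ell_i'(\heta_i)/\sqrt n$. By the first-order conditions, $(\widehat b,\htheta;\widehat w)$ is a saddle point:
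\begin{equation}\label{eq:po-saddle}
\PO(\widehat b,\htheta;w)\le F\le\PO(b,v;\widehat w)\qquad\text{for all }b,\ v\text{ and }w\in W.
\end{equation}

This saddle point is bounded. Indeed, with high probability, we have $F\le\frac1n\sum_i\ell_i(0)\le C$, at least $cn$ indices are active, and $\|Z\|_{\mathrm{op}}\le C\sqrt n$. On this event, the bounds~\eqref{eq:elementary} first give $\|\htheta\|\le C$ and $\frac1n\sum_i\ell_i(\heta_i)\le C$. They then give $\|\widehat w\|\le C$ and $\sum_{i\text{ active}}\heta_i^2\le Cn$. Since $\widehat b=\heta_i-\ip{z_i}\htheta$ for each $i$, we also get $|\widehat b|\le C$. Thus, for a large constant $R$, the saddle point lies with high probability in the product of
\[
B_1:=\{(b,v):|b|\le R,\ \|v\|\le R\},
\qquad\text{and}\qquad
B_2:=\{w\in W:\|w\|\le R\}.
\]

From here on, $t$ denotes the vector $(t_i)$. We have $Zv=\ip uv\,t+ZPv$, and given $(t_i,\ell_i)_{i\le n}$, the matrix $ZP$ has the law of $GP$. We apply inequality~\eqref{eq:gordon} conditionally on $(t_i,\ell_i)_{i\le n}$, with $x=Pv/\sqrt n$ and with $(b,\ip uv)$ as the further variables, and then average. This compares $\PO$ with the auxiliary objective
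\[
\AO(b,v;w):=\frac{\big\langle w,\,b\mathbf 1+\ip uv\,t+\|Pv\|\,h\big\rangle-\|w\|\ip g{Pv}}{\sqrt n}-L^*(w)+\Omega(v),
\]
where $g\sim\normal(0,I_p)$ and $h\sim\normal(0,I_n)$ are independent of everything else.

\subsection{An approximate saddle point of the auxiliary objective}

Using the definitions~\eqref{eq:fixed-design}, construct $\theta^f$ from $g$, and $(\eta_i^f,\psi_i^f)$ from $(t_i,\ell_i,h_i)$. Set $w^f:=(\psi_i^f/\sqrt n)_{i\le n}\in W$. By Lemma~\ref{lem:fp} and the bounds~\eqref{eq:elementary} and~\eqref{eq:growth}, the variables $\psi_i^f$ have bounded fourth moments, and the variables $\ell_i(\eta_i^f)$ have bounded second moments. Chebyshev's inequality, with equations~\eqref{eq:fp-row} and~\eqref{eq:ibp}, gives
\begin{equation}\label{eq:lln-row}
\frac{\ip{w^f}{\mathbf 1}}{\sqrt n}\approx0,\qquad
\frac{\ip{w^f}{t}}{\sqrt n}\approx\zeta\kappa-\lambda,\qquad
\frac{\ip{w^f}{h}}{\sqrt n}\approx\zeta\rho,\qquad
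\|w^f\|\approx\tau,
\end{equation}
where $\approx$ denotes equality up to $\oP$.

By equation~\eqref{eq:derivs}, the map $g\mapsto\theta^f$ is $(C/\sqrt n)$-Lipschitz. The gradients in $g$ of $\phi(\theta^f)$, $\ip u{\theta^f}$, $\|\theta^f\|^2$, $\Omega(\theta^f)$ and $\ip g{\theta^f}/\sqrt n$ therefore have norm at most $C(1+\|\theta^f\|+\|g\|/\sqrt n)/\sqrt n$. By the Poincar\'e inequality, each of these quantities has variance at most $C/n$. Using equations~\eqref{eq:fp-col} and~\eqref{eq:ibp}, and the fact that $\ip gu/\sqrt n\approx0$, we obtain
\begin{equation}\label{eq:lln-col}
\ip u{\theta^f}\approx\kappa,\qquad
\|P\theta^f\|\approx\rho,\qquad
\frac{\ip g{P\theta^f}}{\sqrt n}\approx\gamma\tau,\qquad
\phi(\theta^f)\approx\E[\phi(\theta^f)].
\end{equation}
The same variance bounds give
\begin{equation}\label{eq:Ff}
\frac1n\sum_{i=1}^n\ell_i(\eta_i^f)+\Omega(\theta^f)\approx F^f:=\E[\ell_1(\eta_1^f)]+\E[\Omega(\theta^f)].
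\end{equation}
After enlarging $R$, we have $(m,\theta^f)\in B_1$ and $w^f\in B_2$ with high probability.

We now bound $\AO$ along the two sections through $(m,\theta^f;w^f)$. The error terms below are uniform over $B_1$ and $B_2$, because $\|g\|$, $\|h\|$ and $\|t\|$ are $O_{\P}(\sqrt n)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\kappa\ip uv+\rho\|Pv\|\ge\ip{\theta^f}v-\oP,
\qquad\text{and}\qquad
\tau\|w\|\ge\ip{w^f}w-\oP.
\end{equation}
These are equalities up to $\oP$ at $v=\theta^f$ and $w=w^f$. Combining them with equations~\eqref{eq:lln-row} and~\eqref{eq:lln-col} and the definitions~\eqref{eq:fixed-design}, we find that
\begin{align*}
\AO(b,v;w^f)&\approx\zeta\big(\kappa\ip uv+\rho\|Pv\|\big)-\Big\langle\lambda u+\frac{\tau g}{\sqrt n},v\Big\rangle+\Omega(v)-L^*(w^f)\\
&\ge\Omega(v)-\ip{\nabla\Omega(\theta^f)}v-L^*(w^f)-\oP,\\[4pt]
\AO(m,\theta^f;w)&\approx\frac{\ip w{m\mathbf 1+\kappa t+\rho h}}{\sqrt n}-\gamma\tau\|w\|-L^*(w)+\Omega(\theta^f)\\
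&\le\frac1{\sqrt n}\sum_{i=1}^nw_i\eta_i^f-L^*(w)+\Omega(\theta^f)+\oP.
\end{align*}
Apart from the error terms, the lower bound is strongly convex in $v$ and is minimized at $\theta^f$. The upper bound is strongly concave in $w$ and is maximized at $w^f$, where it equals the left-hand side of equation~\eqref{eq:Ff}. Since the inequalities~\eqref{eq:cs} are tight at these points, both optimal values are within $\oP$ of $\AO(m,\theta^f;w^f)$, and hence of $F^f$. We conclude that, uniformly over $B_1$ and $B_2$,
\begin{equation}\label{eq:ao-saddle}
\begin{aligned}
\AO(b,v;w^f)&\ge F^f+c\|v-\theta^f\|^2-\oP,\\
\AO(m,\theta^f;w)&\le F^f-c\|w-w^f\|^2+\oP.
\end{aligned}
\end{equation}

\subsection{Proof of Lemma~\ref{lem:comparison}}

Define a $C$-Lipschitz function on $W$ by
\[
\chi(w):=\frac1n\sum_{i\text{ active}}\frac1{\gamma+(\ell_i^*)''(\sqrt n\,w_i)}.
\]
Then $\chi(\widehat w)=\frac1n\sum_iD_i/(1+\gamma D_i)$, and $\chi(w^f)\approx\zeta$ by Chebyshev's inequality.

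Fix $\nu\in\R$. Since $cq^2-C|\nu|q\ge-C'\nu^2$ for all $q$, the bounds~\eqref{eq:ao-saddle} imply that
\begin{align*}
\min_{B_1}\max_{B_2}\big\{\AO(b,v;w)+\nu\phi(v)\big\}&\ge F^f+\nu\,\E[\phi(\theta^f)]-C\nu^2-\oP,\\
\max_{B_2}\min_{B_1}\big\{\AO(b,v;w)-\nu\chi(w)\big\}&\le F^f-\nu\zeta+C\nu^2+\oP.
\end{align*}
The right-hand sides are deterministic up to $\oP$. By Gordon's inequality, both bounds therefore hold with $\PO$ in place of $\AO$. Evaluate the outer minimum at $(\widehat b,\htheta)$ and the outer maximum at $\widehat w$. The saddle point property~\eqref{eq:po-saddle} yields
\begin{align*}
F+\nu\phi(\htheta)&\ge F^f+\nu\,\E[\phi(\theta^f)]-C\nu^2-\oP,\\
F-\nu\chi(\widehat w)&\le F^f-\nu\zeta+C\nu^2+\oP.
\end{align*}
Taking $\nu=0$ shows that $F\approx F^f$. Taking both signs of $\nu$ then shows that $|\phi(\htheta)-\E[\phi(\theta^f)]|$ and $|\chi(\widehat w)-\zeta|$ are at most $C|\nu|+\oP$. Since $\nu\ne0$ is arbitrary, the lemma follows. \qed

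\section{Degrees of freedom adjustment factors}\label{app:dof}

It remains to show that $\hzeta=\zeta+\oP$, and to assemble Theorem~\ref{thm:single}. Let $C_1$ be the upper bound on $\ell''$, and let $c_1$ be the lower bound on $\nabla^2\Omega$. For $s>0$, define
\[
f_1(s):=\frac1n\sum_{i=1}^n\frac{D_i}{1+sD_i},
\qquad
f_2(s):=\frac1n\Tr\Big[\big(sI_p+\nabla^2\Omega(\htheta)\big)^{-1}\Big],
\qquad
T:=f_1\circ f_2 .
\]
Equations~\eqref{eq:dof} say that $\hzeta=T(\hzeta)$. When some index is active, $T$ takes values in $(0,C_1]$, an interval that also contains $\zeta$. Termwise differentiation gives
\[
s|f_1'(s)|\le f_1(s)\quad\text{for }s>0,
\qquad\text{and}\qquad
s|f_2'(s)|\le q\,f_2(s)\quad\text{for }s\le C_1,
\]
where $q:=C_1/(C_1+c_1)<1$. Thus $T$ is a $q$-contraction of $(0,C_1]$ in the complete metric $|\log s-\log s'|$. It has a unique fixed point $\hzeta$, and
\begin{equation}\label{eq:contraction}
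(1-q)\,\big|\log(\hzeta/\zeta)\big|\le\big|\log(T(\zeta)/\zeta)\big|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Consider the function $\phi(v)=\frac1n\Tr[(\zeta I_p+\nabla^2\Omega(v))^{-1}]$. By the resolvent identity and Assumption~A(e),
\[
|\phi(v)-\phi(v')|\le\frac{\sqrt p}{nc_1^2}\,\|\nabla^2\Omega(v)-\nabla^2\Omega(v')\|_{\mathrm F}\le C\|v-v'\|.
\]
Lemma~\ref{lem:comparison} thus gives $f_2(\zeta)=\gamma+\oP$, as well as $f_1(\gamma)=\zeta+\oP$. Since $f_1$ is $C_1^2$-Lipschitz, we have $T(\zeta)=\zeta+\oP$. Because $c\le\zeta\le C$, the bound~\eqref{eq:contraction} yields $\hzeta=\zeta+\oP$.

Next, Lemma~\ref{lem:comparison} with $\phi(v)=\ip uv$ gives $\ip u\htheta=\kappa+\oP$. Finally, take $\phi(v)=\ip e{\zeta v+\nabla\Omega(v)}$ for a bounded deterministic vector $e$. By the definition~\eqref{eq:fixed-design}, we have $\E[\phi(\theta^f)]=\lambda\ip eu$, and so $\zeta\htheta+\nabla\Omega(\htheta)\simeq\lambda u$. Divide by $\zeta$. Since $\|\nabla\Omega(\htheta)\|=\OP$ and $1/\hzeta=1/\zeta+\oP$, we obtain $\htheta+\nabla\Omega(\htheta)/\hzeta\simeq(\lambda/\zeta)u$, as claimed.
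\end{proof}

\end{document}
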